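# Which groups contain skew Hadamard difference sets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite group containing a skew Hadamard difference set is a $p$-group. This was known for nilpotent groups and conjectured in general. Conversely, for $p\equiv 3\pmod 4$, every finite $p$-group embeds in a group containing such a set. For abelian groups we prove a structure theorem: the group must be $C_p\times B\times B'$ with $|B|=|B'|$, and its invariants satisfy a system of inequalities, one of which gives the Chen–Xiang–Sehgal exponent bound. We prove the conjecture that such a group is elementary abelian for all homocyclic groups, all groups of rank at most five, and all groups of order at most $p^7$.

## 1. Introduction

Let $G$ be a finite group of order $v>1$. A difference set $D\subset G$ is *skew Hadamard* (an SHDS) if $G$ is the disjoint union of $D$, $D^{(-1)}$ and $\{1\}$. The symmetric counterpart is a *Paley type partial difference set*: an inverse-closed set, not containing $1$, whose Cayley graph is strongly regular with parameters $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$. We call a set of either kind a *Paley set*. We write $C_n$ for the cyclic group of order $n$.

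Paley [15] constructed an SHDS of every prime power order $v\equiv3\pmod 4$. Many others are now known [3, 5, 6, 13], including the cyclotomic families of Feng and Xiang [6]. There are two conjectures about the groups that can occur.

**Conjecture 1** (see [7, Conjecture 2.9]). A finite group containing an SHDS is a $p$-group.

**Conjecture 2** (see [6] and [4, Problem 14]). An abelian group containing an SHDS is elementary abelian.

### Previous results

Johnsen [8] and Camion and Mann [1] proved Conjecture 1 for abelian groups. Garcia [7] recently proved it for nilpotent groups, and noted that it was open even for metacyclic groups.

For Conjecture 2, write
$$G=C_{p^{s_1}}\times\cdots\times C_{p^{s_r}},\qquad s_1\ge\cdots\ge s_r\ge1,\qquad m=s_1+\cdots+s_r. \tag{1}$$
If $G$ contains an SHDS and $s_1\ge 2$, then $s_1=s_2$ [1], and $s_1\le (m+1)/4$ by the 1994 theorem of Chen, Xiang and Sehgal [2]. To my knowledge these are the strongest known general restrictions on the invariants.

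They give Conjecture 2 for $m\le5$ and for $r\le3$. They leave open, for example, $C_{p^s}^{\,r}$ for all odd $s\ge3$ and odd $r\ge5$. Salazar-Lazaro [17] found further necessary conditions for an SHDS in $C_{p^2}^{\,2a+1}\times C_p$. Momihara [12] showed that one counterexample would give infinitely many.

### New results

We first prove Conjecture 1, together with an exponent bound valid for all groups.

**Theorem A.** *Let $G$ be a finite group that contains an SHDS, or that has nonsquare order and contains a Paley type partial difference set. Then $|G|=p^m$ with $p$ prime and $m$ odd, and $\exp G\le p^{(m+1)/2}$.*

Thus the orders of skew Hadamard difference sets are exactly those found by Paley. The exponent bound is attained by the SHDS in $C_9\rtimes C_3$ [9]. The next result is a converse.

**Theorem B.** *Let $p\equiv3\pmod4$ be prime. Every finite $p$-group is a subgroup of a group containing an SHDS.*

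Theorems A and B determine exactly which groups occur as subgroups of groups with an SHDS. For abelian groups we prove the following.

**Theorem C.** *Let $G$ be an abelian group containing a Paley set.*

1. *Suppose $|G|$ is not a square, and write $G$ as in* (1). *For every $j\in\{1,\dots,r\}$ there is a partition $\{1,\dots,j-1\}=I\sqcup I'$ with*
$$s_j+\sum_{i\in I}s_i\le\frac{m+1}2,\qquad s_j+\sum_{i\in I'}s_i\le\frac{m+1}2. \tag{2}$$
*In particular, $G\cong C_p\times B\times B'$ with $|B|=|B'|$.*
2. *If $|G|$ is a square, then $G\cong B\times B'$ with $|B|=|B'|$.*

Given $s_1=s_2$, the Chen–Xiang–Sehgal bound is the case $j=2$ of (2). The smallest group that is not elementary abelian and passes all these tests is $C_{p^2}^2\times C_p^3$. A further argument excludes it.

**Theorem D.** *For $s\ge2$ and any odd prime $p$, the group $C_{p^s}^2\times C_p^{2s-1}$ contains no Paley set.*

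**Corollary E.** *Suppose the abelian group* (1) *contains an SHDS and is not elementary abelian. Then:*

1. *$C_p$ is a direct factor of $G$. In particular, $G$ is not homocyclic.*
2. *$r\ge6$ and $m\ge9$.*
3. *$s_1\le2^{r-4}$. Hence only finitely many types $(s_1,\dots,s_r)$ are possible in each rank.*
4. *If $G=C_{p^s}^{\,a}\times C_p^{\,n}$, then $n\ge2s-1$ when $a$ is even, and $n\ge s+1$ when $a$ is odd.*

Part 4 excludes the whole family studied in [17].

Theorem C also completes the existence problem for homocyclic groups of exponent greater than $p$: *for odd $p$ and $s\ge2$, the group $C_{p^s}^{\,r}$ contains a Paley set if and only if $r$ is even.* The existence half is due to Leung and Ma [10] in rank two and to Polhill [16] in every even rank.

I do not prove Conjecture 2 in full. The smallest groups not decided here are $C_{p^2}^2\times C_p^5$ and $C_{p^2}^3\times C_p^3$.

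The main new tool is Theorem 5.1. It converts $p$-adic divisibility of character sums into a weighted degree bound for a polynomial over $\mathbb F_p$. The weights record every invariant of the group, and they involve a rounding-up that is responsible for the factor $C_p$ in Theorem C.

## 2. Preliminaries

Let $D$ be a Paley set in $G$. Put $\varepsilon=-1$ in the skew case and $\varepsilon=1$ in the symmetric case, so that $\varepsilon v\equiv1\pmod4$. The *sign function* $f$ of $D$ is $0$ at the identity, $1$ on $D$, and $-1$ elsewhere.

Identify subsets with their sums in $\mathbb Z[G]$, and put $F=\sum_g f(g)g=2D+1-G$. The defining equations become
$$F^{(-1)}=\varepsilon F,\qquad FG=0,\qquad F^2=\varepsilon(v-G). \tag{3}$$
Conversely, a function that vanishes at the identity, is $\pm1$ elsewhere, and satisfies (3) is the sign function of a Paley set.

For a function $h$ on an abelian group, put $\widehat h(\chi)=\sum_xh(x)\chi(x)$. If $G$ is abelian, (3) gives
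$$\widehat f(1)=0,\qquad \widehat f(\chi)=\pm\sqrt{\varepsilon v}\quad(\chi\ne1). \tag{4}$$

Throughout, $p$ is an odd prime, $\eta$ is the Legendre symbol modulo $p$, and $p^*=\eta(-1)p$. If $v=p^m$, then $\varepsilon v=(p^*)^m$. For an additive abelian group $H$, put $H[p]=\{x:px=0\}$. Call a function $h$ on an abelian $p$-group *invariant* if $h(tx)=h(x)$ for every integer $t\equiv1\pmod p$.

The next lemma collects standard multiplier facts; compare [1, 2].

**Lemma 2.1.** *Let $H$ be an abelian $p$-group and $h:H\to\mathbb Z$.*

1. *If every $\widehat h(\chi)$ is a rational multiple of $(\sqrt{p^*})^m$, then $h(tx)=\eta(t)^mh(x)$ for all $t$ prime to $p$. In particular, $h$ is invariant.*
2. *If $H$ is cyclic and $h$ is invariant, then $h$ is constant on every nontrivial coset of $H[p]$. Consequently $\widehat h(\chi)=\sum_{x\in H[p]}h(x)\chi(x)$ for every faithful $\chi$.*

*Proof.* The Galois automorphism raising $p$-power roots of unity to the power $t$ sends $\widehat h(\chi)$ to $\widehat h(\chi^t)$, and sends $\sqrt{p^*}$ to $\eta(t)\sqrt{p^*}$. So $\widehat h(\chi^t)=\eta(t)^m\widehat h(\chi)$. Fourier inversion gives part 1.

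For part 2, let $x$ have order $p^k$ with $k\ge2$. The elements $(1+ap^{k-1})x$, for $0\le a<p$, form the coset $x+H[p]$. A faithful character sums to zero on this coset. ∎

## 3. Arbitrary groups: proof of Theorem A

We combine traces of $F$ with a parity argument. Traces have been used for nonabelian partial difference sets before; see [14] and its references.

By (3), $F^3=\varepsilon vF$. So in every complex representation of $G$, the eigenvalues of $F$ lie in $\{0,\pm\sqrt{\varepsilon v}\}$, and its trace lies in $\mathbb Z\sqrt{\varepsilon v}$.

Let $C\ne1$ be a cyclic subgroup of $G$, and let $T$ be a set of left coset representatives for $C$. Define
$$\theta(c)=\sum_{x\in T}f(xcx^{-1})\qquad(c\in C).$$
For $c\neq1$ this is a sum of $[G:C]$ signs. Since $v$ is odd,
$$\theta(c)\text{ is odd}\quad\text{and}\quad|\theta(c)|\le[G:C]\qquad(c\ne1). \tag{5}$$

Let $\lambda$ be a character of $C$, extended by zero to $G$. The trace of $F$ in the representation induced from $\lambda$ is
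$$\sum_{g\in G}f(g)\sum_{x\in T}\lambda(x^{-1}gx)=\widehat\theta(\lambda).$$
Therefore
$$\widehat\theta(\lambda)\in\mathbb Z\sqrt{\varepsilon v}\quad\text{for every }\lambda. \tag{6}$$
By (5), $\theta\ne0$, so some $\widehat\theta(\lambda)$ is nonzero. Hence $\sqrt{\varepsilon v}$ lies in the cyclotomic field $\mathbb Q(\zeta_{|C|})$.

By Cauchy's theorem, $\sqrt{\varepsilon v}\in\mathbb Q(\zeta_\ell)$ for every prime $\ell$ dividing $v$. By hypothesis $\sqrt{\varepsilon v}\notin\mathbb Q$. Since $\mathbb Q(\zeta_\ell)\cap\mathbb Q(\zeta_{\ell'})=\mathbb Q$ for distinct primes $\ell,\ell'$, we get $v=p^m$. As $\varepsilon v=(p^*)^m$ is not a square, $m$ is odd.

Now take $C$ of order $p^s=\exp G$. Let $u\in C$ have order $p$, and let $\lambda$ be faithful. By (6) and both parts of Lemma 2.1,
$$\widehat\theta(\lambda)=\theta(u)\sum_{t=1}^{p-1}\eta(t)\lambda(u)^t=\pm\theta(u)\sqrt{p^*}.$$
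Comparing with (6), we see that $p^{(m-1)/2}$ divides $\theta(u)$. By (5), $p^{(m-1)/2}\le p^{m-s}$, so $s\le(m+1)/2$. ∎

## 4. Embedding $p$-groups: proof of Theorem B

Let $\mathbf I$ and $\mathbf J$ denote the identity and all-ones matrices. A *core* of order $q$ is a skew-symmetric $q\times q$ matrix $S$ with off-diagonal entries $\pm1$ such that
$$S\mathbf J=0,\qquad S^2=\mathbf J-q\mathbf I.$$
By (3) and the correspondence $S_{x,y}=f(x^{-1}y)$, a group contains an SHDS if and only if it acts regularly on the index set of a core and preserves that core.

We use a construction that goes back to Turyn [19]; see also [12]. We include a proof because we need its symmetries.

Let $k\ge3$ be odd, and let $S_i$, for $i\in\mathbb Z/k$, be cores of the same order $q$. A *tiling* is a partition of the cycle $\mathbb Z/k$ into single positions and dominoes $(i,i+1)$. For a tiling $\tau$, let $T_\tau$ be the tensor product that has $S_i$ at each single position $i$, has $\mathbf I$ at the first position of each domino, and has $\mathbf J$ at the second.

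**Lemma 4.1.** *The matrix $T=\sum_\tau T_\tau$ is a core of order $q^k$.*

*Proof.* We claim that for each nonempty $U\subseteq\mathbb Z/k$ there is exactly one tiling in which all single positions lie in $U$ and all dominoes start outside $U$.

In such a tiling, every element of $U$ ends its tile. Cut the cycle after each element of $U$. Each resulting segment meets $U$ only in its last position. It must therefore be filled with dominoes from its start, with a final single position exactly when its length is odd. This proves the claim. For $U=\varnothing$ there is no such tiling, because $k$ is odd.

Apply this to $U=\{i:x_i\ne y_i\}$. It shows that $T_{x,y}=\pm1$ for $x\ne y$, and that $T_{x,x}=0$. Every tiling has an odd number of single positions, so $T$ is skew-symmetric.

Each $S_i$ has an eigenbasis consisting of the all-ones vector $\mathbf 1$ and vectors in $\mathbf 1^\perp$ with eigenvalues $\pm\sqrt{-q}$. Let $u=\bigotimes u_i$ be a product of such vectors, and put $U=\{i:u_i\perp\mathbf 1\}$. Then $T_\tau u=0$ unless all single positions of $\tau$ lie in $U$ and all its dominoes end outside $U$. In that case $T_\tau u=\pm\sqrt{-q^k}\,u$.

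By the claim, read in the opposite direction, there is exactly one such tiling if $U\neq\varnothing$, and none otherwise. Hence $T\mathbf J=0$ and $T^2=\mathbf J-q^k\mathbf I$. ∎

*Proof of Theorem B.* We show that if a $p$-group $G$ contains an SHDS, then $G\wr C_p$ embeds in a $p$-group containing an SHDS. As in [13, 18], we do this by passing to a different regular subgroup of an automorphism group.

Apply Lemma 4.1 to $k=p$ copies of the core of $G$. The resulting core is indexed by the direct power $G^p$. It is preserved by left translations and by the cyclic shift of coordinates, hence by $G\wr C_p$.

Put $Q=|G|^p\equiv3\pmod4$ and $E=(\mathbb F_Q,+)$. Apply Lemma 4.1 with $k=3$ to the core just constructed and two Paley cores on $E$. We obtain a core on $G^p\times E\times E$ that is preserved by $(G\wr C_p)\times E\times E$.

Let $\pi:G\wr C_p\to C_p$ be the projection, and choose a surjective homomorphism $\varphi:E\to C_p$. Put
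$$G^+=\{(h,a,b)\in(G\wr C_p)\times E\times E:\ \pi(h)=\varphi(a)\}.$$
This group has order $Q^3$. It contains $G^p\times0\times E$ and projects onto the middle factor, so it is transitive on $G^p\times E\times E$. It is therefore regular, and so it contains an SHDS.

Since $E$ is elementary abelian, $\varphi$ has a homomorphic section $\sigma$. The map $h\mapsto(h,\sigma\pi(h),0)$ embeds $G\wr C_p$ in $G^+$.

Starting from the Paley set in $C_p$, induction embeds every iterated wreath product $C_p\wr\cdots\wr C_p$ in a group with an SHDS. These wreath products are the Sylow $p$-subgroups of the symmetric groups of degree $p^n$. By Cayley's theorem, every finite $p$-group embeds in one of them. ∎

## 5. A weighted degree bound

In this section $G=\bigoplus_{i=1}^r\mathbb Z/p^{s_i}$, with $s_1\ge\dots\ge s_r\ge1$. Fix a $p$-adic valuation $\nu$ on $\overline{\mathbb Q}$ with $\nu(p)=1$.

For real $c$, let $L_c(G)$ be the group of invariant functions $h:G\to\mathbb Z$ whose Fourier expansion $h=\sum_\chi a_\chi\chi$ satisfies $\nu(a_\chi)\ge-c$ for all $\chi$. Restrict $h$ to $G[p]$ and reduce modulo $p$:
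$$\bar h(x_1,\dots,x_r)=h(p^{s_1-1}x_1,\dots,p^{s_r-1}x_r)\bmod p.$$
We identify $\bar h:\mathbb F_p^r\to\mathbb F_p$ with the unique polynomial representing it that has degree at most $p-1$ in each variable.

For $e\in\{0,\dots,p-1\}^r$, define
$$d_i(e)=\frac{e_1+\dots+e_i}{p-1},\qquad J(e)=\{i:\lceil d_i(e)\rceil>\lceil d_{i-1}(e)\rceil\},$$
where $d_0(e)=0$. Write $[i]=\{1,\dots,i\}$. Each jump of the ceiling has size one, so
$$|J(e)\cap[i]|=\lceil d_i(e)\rceil. \tag{7}$$
The *weight* of $e$ is
$$\operatorname{wt}(e)=d_r(e)+\sum_{i\in J(e)}(s_i-1).$$

**Theorem 5.1.** *If $h\in L_c(G)$ and the monomial $x^e$ occurs in $\bar h$, then $\operatorname{wt}(e)\le c$.*

*Proof.* Let $W_c(G)=\{\bar h:h\in L_c(G)\}$, a vector space over $\mathbb F_p$. We first record four operations.

**(a) Pullback.** If $\phi:G'\to G$ is a homomorphism and $h\in L_c(G)$, then $h\circ\phi\in L_c(G')$, because characters pull back to characters.

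In particular, $W_c(G)$ is closed under the substitutions $x_i\mapsto tx_i$ for $t\in\mathbb F_p$. The Vandermonde matrix $(t^a)_{t\in\mathbb F_p,\,0\le a<p}$ is invertible, so we can separate terms according to their degree in each variable. Thus every monomial occurring in an element of $W_c(G)$ itself belongs to $W_c(G)$.

**(b) Moving an exponent.** For $i<j$, the endomorphism $y_i\mapsto y_i+p^{s_i-s_j}y_j$ of $G$ induces the substitution $x_i\mapsto x_i+x_j$. Suppose $x^e\in W_c(G)$, with $e_i\ge1$ and $e_j\le p-2$. After the substitution, the monomial $x^ex_j/x_i$ has coefficient $e_i\ne0$. By (a), it belongs to $W_c(G)$.

**(c) Summation.** Write $G=G'\oplus\mathbb Z/p^{s_j}$. For $h\in L_c(G)$, put $h'(y')=\sum_{y_j}h(y',y_j)$. This function is invariant, and each of its Fourier coefficients is $p^{s_j}$ times a Fourier coefficient of $h$. Hence $h'\in L_{c-s_j}(G')$.

If $y'\in G'[p]$, then $y_j\mapsto h(y',y_j)$ is invariant. By Lemma 2.1(2), the terms with $py_j\ne0$ sum to a multiple of $p$. Therefore
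$$\overline{h'}=\sum_{x_j\in\mathbb F_p}\bar h.$$

**(d) Differences.** Let $u\in G[p]$ and $h\in L_c(G)$. The function $y\mapsto h(y+u)-h(y)$ is invariant, since $tu=u$ for $t\equiv1\pmod p$. Its Fourier coefficients are $(\chi(u)-1)a_\chi$, and $\nu(\chi(u)-1)\ge1/(p-1)$. So it belongs to $L_{c-1/(p-1)}(G)$.

We now use induction on $r$. By (a), we may assume $\bar h=x^e$. If $r=0$, then $h$ is an integer prime to $p$, so $c\ge0=\operatorname{wt}(e)$. If some $e_i=0$, restrict $h$ to the sum of the other cyclic factors. This does not change the weight, and induction applies. So assume that every $e_i\ge1$.

*Case 1: $d_r(e)\le1$.* Here $J(e)=\{1\}$. Apply (d) a total of $e_1-1$ times in the first coordinate direction of $G[p]$, and $e_i$ times in the $i$th direction for each $i\ge2$. Then restrict to the first cyclic factor. We obtain $g\in L_{c'}(\mathbb Z/p^{s_1})$ with
$$c'=c-d_r(e)+\frac1{p-1},\qquad \bar g(x)=\alpha x+\beta,\qquad\alpha=\prod_i e_i!\not\equiv0\pmod p.$$

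Let $\chi$ be a faithful character of $\mathbb Z/p^{s_1}$, and put $\zeta=\chi(p^{s_1-1})$. By Lemma 2.1(2),
$$\widehat g(\chi)\equiv\sum_{x=0}^{p-1}(\alpha x+\beta)\zeta^x=\frac{\alpha p}{\zeta-1}\pmod{p\,\mathbb Z[\zeta]}.$$
Hence $\nu(\widehat g(\chi))=1-1/(p-1)$. On the other hand, $\widehat g(\chi)$ is $p^{s_1}$ times a Fourier coefficient of $g$, so $\nu(\widehat g(\chi))\ge s_1-c'$. Together these give
$$c\ge d_r(e)+s_1-1=\operatorname{wt}(e).$$

*Case 2: $d_r(e)>1$.* Let $j$ be the least index with $d_j(e)>1$. Then $j\ge2$, and
$$e_1+\dots+e_{j-1}\ge(p-1-e_j)+1.$$
By (b), we can move $p-1-e_j$ units of exponent from positions before $j$ to position $j$, while keeping $e_1\ge1$. For $1\le i<j$, the number $d_i$ stays in $(0,1]$. For $i\ge j$, it is unchanged. So $J(e)$ and $\operatorname{wt}(e)$ are unchanged, and we may assume $e_j=p-1$.

Let $e^-$ be $e$ with its $j$th entry deleted. Since $\sum_{x\in\mathbb F_p}x^{p-1}=-1$, operation (c) gives $x^{e^-}\in W_{c-s_j}(G')$. The deletion lowers all later partial sums $d_i$ by exactly $1$. It therefore removes the jump at $j$ and preserves all other jumps, so
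$$\operatorname{wt}(e^-)=\operatorname{wt}(e)-1-(s_j-1)=\operatorname{wt}(e)-s_j.$$
By induction, $\operatorname{wt}(e^-)\le c-s_j$. Hence $\operatorname{wt}(e)\le c$. ∎

## 6. Proof of Theorem C

Let $f$ be the sign function of a Paley set in the abelian group $G$. Let $P$ be a Sylow $p$-subgroup, of order $p^m$ and type $(s_1,\dots,s_r)$. If $|G|$ is not a square, then $P=G$ and $m$ is odd, by Theorem A. Otherwise $m$ is even.

By (4), the nonzero Fourier coefficients of $f$ are $\pm\sqrt{\varepsilon v}/v$. They have valuation $-m/2$ and are rational multiples of $(\sqrt{p^*})^m$. The Fourier coefficients of $h=f|_P$ are sums of these. Lemma 2.1(1) therefore gives
$$h\in L_{m/2}(P),\qquad h(tx)=\eta(t)^mh(x)\quad(p\nmid t). \tag{8}$$

Since $\eta(t)\equiv t^{(p-1)/2}\pmod p$, every monomial $x^e$ in $\bar h$ satisfies
$$d_r(e)\in \tfrac m2+\mathbb Z. \tag{9}$$
For a set $K$ of indices, write $s(K)=\sum_{i\in K}s_i$. By (7), (9) and Theorem 5.1, every such monomial satisfies
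$$s(J(e))=\operatorname{wt}(e)+\lceil d_r(e)\rceil-d_r(e)\le\lceil m/2\rceil. \tag{10}$$

We now use a Chevalley–Warning argument. Fix $j\in[r]$, and obtain $w$ from $\bar h$ by setting $x_{j+1}=\dots=x_r=0$. Then $w$ vanishes at the origin and is $\pm1$ elsewhere, so
$$\sum_{x\in\mathbb F_p^j}w(x)^2=-1\quad\text{in }\mathbb F_p.$$
A monomial sums to zero over $\mathbb F_p^j$ if one of its $j$ exponents is less than $p-1$. Hence $w$ contains monomials $x^e$ and $x^{e'}$, possibly equal, with $e_i+e_i'\ge p-1$ for every $i\le j$.

These are also monomials of $\bar h$. Write $d_i,d_i'$ for their partial sums and $J,J'\subseteq[j]$ for their jump sets. Then
$$d_i+d_i'\ge i\qquad(i\le j). \tag{11}$$
Since the $s_i$ are positive and nonincreasing, partial summation shows that for any $K\subseteq[j]$,
$$|K\cap[i]|\le|J'\cap[i]|\ \text{ for all }i\le j\quad\Longrightarrow\quad s(K)\le s(J'). \tag{12}$$

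**Square order.** Take $j=r$ and $K=[r]\setminus J$. By (7) and (11),
$$|K\cap[i]|=i-\lceil d_i\rceil\le\lceil d_i'\rceil=|J'\cap[i]|.$$
By (10) and (12), both $s(J)$ and $s(K)$ are at most $m/2$. Their sum is $m$, so both equal $m/2$. Thus $P$ is a direct product of two subgroups of equal order. This holds for every Sylow subgroup, which proves part 2.

**Nonsquare order.** By (9), $d_j$ is not an integer. In particular, $J\ne\varnothing$. Put
$$a=\max J,\qquad I=J\setminus\{a\},\qquad I'=[j-1]\setminus I,\qquad K=I'\cup\{j\}.$$
Since $s_j\le s_a$, inequality (10) gives
$$s_j+s(I)\le s(J)\le(m+1)/2.$$

We check the hypothesis of (12) for $K=[j]\setminus I$. For $i<a$, we have $|K\cap[i]|=i-\lceil d_i\rceil\le\lceil d_i'\rceil$, as before. For $a\le i\le j$, we have
$$\lceil d_i\rceil=\lceil d_j\rceil>d_j\ge d_i.$$
So (11) gives $\lceil d_i\rceil+\lceil d_i'\rceil\ge i+1$, and hence
$$|K\cap[i]|=i-\lceil d_i\rceil+1\le\lceil d_i'\rceil.$$
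By (12) and (10),
$$s_j+s(I')=s(K)\le s(J')\le(m+1)/2.$$
This proves (2).

Finally, take $j=r$ and add the two inequalities in (2). We get $m+s_r\le m+1$. Hence $s_r=1$, and both inequalities are equalities. So $s(I)=s(I')=(m-1)/2$, which gives $G\cong C_p\times B\times B'$ with $|B|=|B'|$. ∎

## 7. Proof of Theorem D

Write $G=A\oplus V$, where $A=(\mathbb Z/p^s)^2$, $V=\mathbb F_p^n$ and $n=2s-1\ge3$. Then $m=4s-1$. Suppose $f$ is the sign function of a Paley set in $G$, and put $N=A[p]$.

We begin with an observation. Let $H\le G[p]$, and let $\psi=\zeta_p^{\,\ell}$ be a nontrivial character of $H$, where $\ell:H\to\mathbb F_p$ is linear. Since $f(tx)=\eta(t)f(x)$,
$$\widehat{f|_H}(\psi)=\pm b\sqrt{p^*},\qquad b=\sum_{x\in H,\ \ell(x)=1}f(x). \tag{13}$$
The integer $b$ is odd, because it is a sum of $|H|/p$ signs.

Fix a nontrivial character $\lambda$ of $N$, and put
$$W(z)=\sum_{x\in N}f(x,z)\lambda(x)\qquad(z\in V).$$
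We evaluate $\sum_z|W(z)|^2$ line by line, and then bound it from below.

**Step 1: the sum on each line.** Let $L\le V$ have order $p$. By (8), the restriction $h$ of $f$ to $A\oplus L$ belongs to $L_{2s-1/2}(A\oplus L)$, and every monomial of $\bar h$ has $d_3\in\{\frac12,\frac32,\frac52\}$.

If $d_3=\frac52$, then $d_2\ge\frac32$, so both $1$ and $2$ are jumps. The weight is then $\frac52+2(s-1)>2s-\frac12$, contrary to Theorem 5.1. Hence
$$\deg\bar h\le\tfrac32(p-1)<2(p-1).$$
So $\bar h$ sums to zero on every affine plane of $H=N\oplus L$.

It follows that the odd integer $b$ in (13) is divisible by $p$. Thus $|\widehat{f|_H}(\psi)|^2\ge p^3$ for all $\psi\ne1$. As in [2], Parseval's identity now forces equality, because these $p^3-1$ numbers have sum $p^3(p^3-1)$. Applying Parseval's identity on $L$ gives
$$\sum_{z\in L}|W(z)|^2=p^3.$$

There are $M=(p^n-1)/(p-1)$ choices of $L$. Summing over them gives
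$$\sum_{z\in V}|W(z)|^2=Mp^3-(M-1)|W(0)|^2. \tag{14}$$

**Step 2: a lower bound.** Let $E=G[p]=N\oplus V$, which has index $p^{2s-2}$ in $G$. If $\psi$ is a character of $E$ with $\psi|_N=\lambda$, then
$$\widehat{f|_E}(\psi)=p^{-(2s-2)}\sum_{\chi|_E=\psi}\widehat f(\chi).$$
Every $\chi$ in this sum is nontrivial on $N=p^{s-1}G$, so it has order $p^s$.

The maps $\chi\mapsto\chi^t$ with $t\equiv1\pmod p$ preserve both $\chi|_E$ and $\widehat f(\chi)$. They divide the sum into $p^{s-1}$ orbits, each of size $p^{s-1}$. The number of orbits is odd, so by (4) the sum is an odd multiple of $p^{s-1}\sqrt{\varepsilon v}$. Hence
$$|\widehat{f|_E}(\psi)|^2\ge p^{m-2(s-1)}=p^{n+2}.$$
As $\psi$ varies, the numbers $\widehat{f|_E}(\psi)$ are the values of $\widehat W$. Parseval's identity on $V$ gives
$$\sum_{z\in V}|W(z)|^2\ge p^{n+2}. \tag{15}$$

**Step 3: the contradiction.** We have $Mp-p^n=M-1>0$. So (14) and (15) imply $|W(0)|^2\le p^2$. By (13) applied to $N$, we have $|W(0)|^2=pb^2$ for an integer $b$, so equality is impossible. We have shown that
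$$|\widehat{f|_N}(\lambda)|^2<p^2\quad\text{for every }\lambda\ne1.$$
But $\widehat{f|_N}(1)=0$, so by Parseval's identity these $p^2-1$ numbers have sum $p^2(p^2-1)$. This is a contradiction. ∎

## 8. Proof of Corollary E

Part 1 is contained in Theorem C.

For parts 2 and 3, we use the Camion–Mann equality $s_1=s_2$, whose proof we recall. Suppose the largest invariant $s_1\ge2$ occurs only once. Then $p^{s_1-1}G=\langle u\rangle$ has order $p$. By invariance, $f(x+u)=f(x)$ for each of the $v(1-1/p)$ elements $x$ of order $p^{s_1}$. Hence $\sum_xf(x)f(x+u)\ge v(1-2/p)>0$, whereas (3) says that this sum is $-1$.

Put $R_j=1+\sum_{i>j}s_i$. Adding the two inequalities in (2) gives $s_j\le R_j$. Thus $R_{j-1}\le2R_j$, and since $R_r=1$,
$$R_j\le2^{r-j}.$$

For $j=2$, (2) gives $s_1+s_2\le(m+1)/2$, which says that $2s_1\le R_2$. As $s_1\ge2$, this forces $r\ge4$.

For $j=4$, two of the indices $1,2,3$ lie in the same part. So $s_2+s_3+s_4\le(m+1)/2$. Since $s_1=s_2$, this says that $s_3+s_4\le R_4$. Therefore
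$$2s_1\le R_2=s_3+s_4+R_4\le2R_4\le2^{r-3}.$$
This proves part 3, and shows that $r\ge5$.

If $r=5$, these inequalities force the type $(2,2,1,1,1)$, which Theorem D excludes. So $r\ge6$, and $m\ge r+2\ge8$. Since $m$ is odd, $m\ge9$. This proves part 2.

For part 4, suppose first that $a$ is even, and take $j=a$ in (2). One part has at least $a/2$ indices, so $s(a/2+1)\le(sa+n+1)/2$. This gives $n\ge2s-1$.

If $a$ is odd, then $n\ge1$ by part 1, and we can take $j=a+1$. One part has at least $(a+1)/2$ indices, so $1+s(a+1)/2\le(sa+n+1)/2$. This gives $n\ge s+1$. ∎

The same proof gives Corollary E for Paley type partial difference sets of nonsquare order. See [11] for background on these sets.

## References

1. P. Camion and H. B. Mann, Antisymmetric difference sets, *J. Number Theory* 4 (1972), 266–268.
2. Y. Q. Chen, Q. Xiang and S. K. Sehgal, An exponent bound on skew Hadamard abelian difference sets, *Des. Codes Cryptogr.* 4 (1994), 313–317.
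3. C. Ding and J. Yuan, A family of skew Hadamard difference sets, *J. Combin. Theory Ser. A* 113 (2006), 1526–1535.
4. R. Egan, I. Kotsireas, S. London and P. Ó Catháin, Recent progress in the construction of Hadamard matrices, arXiv:2610.27175.
5. T. Feng, Non-abelian skew Hadamard difference sets fixed by a prescribed automorphism, *J. Combin. Theory Ser. A* 118 (2011), 27–36.
6. T. Feng and Q. Xiang, Cyclotomic constructions of skew Hadamard difference sets, arXiv:1101.2994.
7. V. A. Garcia, On the non-existence of skew-Hadamard difference sets in certain non-abelian groups, arXiv:2606.13536.
8. E. C. Johnsen, Skew-Hadamard abelian group difference sets, *J. Algebra* 4 (1966), 388–402.
9. R. E. Kibler, A summary of noncyclic difference sets, $k<20$, *J. Combin. Theory Ser. A* 25 (1978), 62–67.
10. K. H. Leung and S. L. Ma, Partial difference sets with Paley parameters, *Bull. London Math. Soc.* 27 (1995), 553–564.
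11. S. L. Ma, A survey of partial difference sets, *Des. Codes Cryptogr.* 4 (1994), 221–261.
12. K. Momihara, A recursive construction for skew Hadamard difference sets, *Electron. J. Combin.* 27(3) (2020), P3.36.
13. M. Muzychuk, On skew Hadamard difference sets, arXiv:1012.2089.
14. S. R. Nelson and E. Swartz, Character theoretic techniques for nonabelian partial difference sets, arXiv:2507.23039.
15. R. E. A. C. Paley, On orthogonal matrices, *J. Math. Phys.* 12 (1933), 311–320.
16. J. Polhill, Constructions of nested partial difference sets with Galois rings, *Des. Codes Cryptogr.* 25 (2002), 299–309.
17. C. Salazar-Lazaro, Generalized skew Hadamard difference sets, arXiv:1405.0045.
18. E. Swartz, J. A. Davis, J. Polhill and K. W. Smith, Combinatorial transfer: a new method for constructing infinite families of nonabelian difference sets, partial difference sets, and relative difference sets, arXiv:2407.18385.
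19. R. J. Turyn, On $C$-matrices of arbitrary powers, *Canad. J. Math.* 23 (1971), 531–535.
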